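\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof that $Z(T^2)$ is a weak Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{(Primary) 46B20, 46B06; (Secondary) 46B70, 46M18, 46B45}

\keywords{Weak Hilbert space, twisted Hilbert space, Tsirelson space, Lozanovskii factorization}

\begin{document}

\begin{abstract}
We give an elementary proof of Su\'arez de la Fuente's theorem that the twisted Hilbert space $Z(T^2)$ is a weak Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to prove, from first principles, the theorem of Su\'arez de la Fuente \cite{S} that $Z(T^2)$ is a weak Hilbert space. Here $Z(T^2)$ is the derived space of the couple formed by the $2$-convexified Tsirelson space and its dual.

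The proof rests on one observation. A vector $y\in\ell_2$ lifts to the element $(y\log w,y)$ of $Z(T^2)$, where $w$ is a weight that depends on $y$. Far out in the basis, the maximum of exponentially many weights is again a weight, up to a factor $6$. So a single $w$ serves for a net, and hence for a whole finite-dimensional subspace. On that subspace the lifting is linear, and the required isomorphisms and projections can be written down.

Let us fix the notation. Scalars are complex, and operations on sequences are taken coordinatewise. For $A\subseteq\mathbb N$ we write $Aa$ for the product of the sequence $a$ with the indicator of $A$. If $E$ is a finite-dimensional space, $d_E$ is its Banach--Mazur distance to $\ell_2^{\dim E}$.

Nonempty finite sets $A_1,\dots,A_k\subseteq \mathbb N$ are \emph{successive} if $\max A_i<\min A_{i+1}$ for $i<k$, and \emph{admissible} if in addition $k\le\min A_1$. Tsirelson's space $T$ is the completion of $c_{00}$ under the norm that satisfies
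\begin{equation}\label{T}
\|a\|_T=\max\Big\{\|a\|_\infty,\ \frac12\max\sum_{i=1}^k\|A_ia\|_T\Big\},
\end{equation}
the inner maximum being over admissible families. The unit vectors $(e_j)$ form a normalized $1$-unconditional basis of $T$, and $T$ is reflexive \cite{FJ,CS}. We use no other result about $T$. The space $X=T^2$ consists of the sequences $x$ with $|x|^2\in T$, normed by $\|x\|_X=\||x|^2\|_T^{1/2}$. We regard $X^*$ as a sequence space through the bilinear pairing, so that $X^*\subseteq\ell_2\subseteq X$ and $\|xy\|_1\le\|x\|_X\|y\|_{X^*}$.

Weak Hilbert spaces are due to Pisier. As in \cite{S}, we take the characterization in \cite[Theorem 12.2]{Pi} as the definition.

\begin{definition}\label{wh}
A Banach space $Y$ is a weak Hilbert space if there are $\delta,C>0$ such that each finite-dimensional $E\subseteq Y$ has a subspace $E_0$ with $\dim E_0\ge\delta\dim E$ and $d_{E_0}\le C$ which is the range of a projection on $Y$ of norm at most $C$.
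\end{definition}

Let $\mathcal F$ be Calder\'on's space of the couple $(X,X^*)$. Its elements are the bounded continuous functions $F$ from the strip $0\le\operatorname{Re}z\le1$ into $X$, analytic in the interior, such that $t\mapsto F(it)$ belongs to $C_0(\mathbb R;X)$ and $t\mapsto F(1+it)$ belongs to $C_0(\mathbb R;X^*)$. The norm $\|F\|$ is the larger of the two supremum norms. (In \cite{S} the conditions on the strip are imposed coordinatewise; our proofs apply verbatim to either convention.) The \emph{derived space} is
\[
Z=Z(T^2)=\{(F'(\tfrac12),F(\tfrac12)):F\in\mathcal F\},
\]
with the quotient norm $\|(x,y)\|=\inf\{\|F\|:F'(\frac12)=x,\ F(\frac12)=y\}$. It is a \emph{twisted Hilbert space}: it has a subspace such that both the subspace and the quotient are isomorphic to $\ell_2$. This fact, and the fact that $Z$ is not itself isomorphic to $\ell_2$, will also be proved below.

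The first nontrivial twisted Hilbert spaces were found by Enflo, Lindenstrauss and Pisier \cite{ELP} and by Kalton and Peck \cite{KP}. The only earlier proof we know that $Z(T^2)$ is weak Hilbert is the one in \cite{S}. It bounds the type $2$ constants of derived spaces by an averaged commutator inequality, following \cite{CFG,Co}. It then combines this bound with estimates from \cite{CS} for subspaces of $(T^2)^*$, the self-duality of $Z$, theorems of Kwapie\'n and Tomczak-Jaegermann, and two applications of a lemma of Johnson \cite{Jo}. None of these is needed here.

Our three lemmas are known in substance, and we include their proofs to show that no difficulty is hidden in them. Lemma \ref{max} is a form of the Casazza--Odell theorem that $T$ coincides with its modified version \cite{CO,CS}; the regrouping in its proof is close to the arguments of Manoussakis \cite{Ma} and of Chu and Schlumprecht \cite{ChS}. Lemma \ref{loz} is Lozanovskii's factorization \cite{Lo}, with the usual variational proof. Lemma \ref{der} records the standard lifting and duality estimates for derived spaces \cite{RW,Ka}. The use of disjointly supported vectors to control arbitrary subspaces of $T^2$ and similar lattices goes back to Johnson \cite{Jo} and to Nielsen and Tomczak-Jaegermann \cite{NT}. Lozanovskii liftings and tail estimates for $T^2$ also appear in the recent paper \cite{S2}, which constructs projections onto twisted block subspaces of $Z$ and quotes the weak Hilbert property from \cite{S}. Our contribution is the common weight in Step I of Theorem \ref{main} and the factorization it yields in Step II.

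\section{The proof}

Call a sequence $w\ge0$ a \emph{weight} if
\[
\sum_j w_j|a_j|\le\|a\|_T\qquad(a\in T).
\]
The set $W$ of weights is the positive part of the unit ball of $T^*$. It is a convex subset of $[0,1]^{\mathbb N}$, compact for pointwise convergence, and it contains every $e_j$. Moreover $\|a\|_T=\sup_{w\in W}\sum_jw_j|a_j|$.

\begin{lemma}\label{max}
Let $n\ge2$ and let $w^1,\dots,w^N$ be weights, with $N\le2^n$. Then the sequence equal to $\frac16\max_iw^i_j$ for $j\ge n$, and to $0$ for $j<n$, is a weight.
\end{lemma}

\begin{proof}
Fix $a\in c_{00}$. For a finite family $\mathcal A$ of pairwise disjoint nonempty finite sets, put
\[
s(\mathcal A)=\sum_{A\in\mathcal A}\|Aa\|_T,\qquad \nu_{\mathcal A}(t)=\#\{A\in\mathcal A:\min A\le t\}.
\]
We claim that there is a family $\mathcal B$ of \emph{successive} sets with
\begin{equation}\label{claim}
\textstyle\bigcup\mathcal B\subseteq\bigcup\mathcal A,\qquad s(\mathcal B)\ge s(\mathcal A),\qquad \nu_{\mathcal B}\le2\nu_{\mathcal A}.
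\end{equation}

We use induction on the largest cardinality of a member of $\mathcal A$. If all members are singletons, take $\mathcal B=\mathcal A$. In general, \eqref{T} allows us to shrink each $A\in\mathcal A$, without changing $\|Aa\|_T$, either to a singleton or to the union of an admissible family of at least two \emph{pieces} $D$ with $\|Aa\|_T=\frac12\sum_D\|Da\|_T$. Shrinking does not increase $\nu_{\mathcal A}$, so we assume it has been done. Let $A_1,\dots,A_r$ be the members of the second kind, with minima $p_1<\dots<p_r$. Since $A_i$ has at most $p_i$ pieces, the induction hypothesis, applied to the family of all pieces, gives a successive family $\mathcal B'$ of subsets of $\bigcup_i A_i$ with
\[
s(\mathcal B')\ge2\sum_{i=1}^r\|A_ia\|_T,\qquad \nu_{\mathcal B'}(t)\le2\sum_{p_i\le t}p_i .
\]
List $\mathcal B'$ in increasing order and cut the list into runs of lengths $p_1,p_1,p_2,p_2,\dots,p_r,p_r$, stopping when it is exhausted. At most $2(p_1+\dots+p_{i-1})$ members start before $p_i$. Hence the two runs allotted to $p_i$ lie in $[p_i,\infty)$ and are admissible. By \eqref{T}, the unions of the runs form a successive family $\mathcal B$ that satisfies \eqref{claim} for $\{A_1,\dots,A_r\}$. Now add the singletons $\{j\}$ of $\mathcal A$ to $\mathcal B$ one at a time. If a member of $\mathcal B$ has elements on both sides of $j$, split it at $j$. Each addition keeps $\mathcal B$ successive, increases $s(\mathcal B)$ by at least $|a_j|$, and creates at most two new minima, both at least $j$. This proves the claim.

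Put $n'=2^nn$, so that $n'\geq 2N$. Partition the part of the support of $a$ in $[n',\infty)$ into a family $\mathcal A$ of at most $N$ sets, on each of which one of the $w^i$ attains the maximum. The family $\mathcal B$ of \eqref{claim} has at most $2N$ members and lies in $[n',\infty)$, so it is admissible. Thus
\[
\sum_{j\ge n'}\max_iw^i_j\,|a_j|\le s(\mathcal A)\le s(\mathcal B)\le2\|a\|_T .
\]
Finally, the intervals $I_k=[2^kn,2^{k+1}n)$, $0\le k<n$, form an admissible family, and so do the singletons of each $I_k$. Therefore
\begin{equation}\label{dyadic}
\sum_{n\le j<n'}|a_j|\le2\sum_{k=0}^{n-1}\|I_ka\|_T\le4\|a\|_T .
\end{equation}
Since $w^i_j\le1$, adding the last two estimates finishes the proof.
\end{proof}

Given a weight $w$ and a sequence $y$, put
\[
\|y\|_w=\|yw^{-1/2}\|_X=\big\||y|^2/w\big\|_T^{1/2}.
\]
Here $0/0=0$, and $\|y\|_w=\infty$ unless $w>0$ on the support of $y$ and $yw^{-1/2}\in X$. This is a norm on the space where it is finite, and it depends only on $|y|$. The definition of a weight and the Cauchy--Schwarz inequality give
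\begin{equation}\label{cs}
\|yw^{1/2}\|_{X^*}\le\|y\|_2\le\|y\|_w .
\end{equation}

\begin{lemma}\label{loz}
For every $y\in\ell_2$ there is a weight $w$ with $\|y\|_w=\|y\|_2$.
\end{lemma}

\begin{proof}
Put $b=|y|^2$. By \eqref{cs} it is enough to obtain $\|b/w\|_T\le\|b\|_1$. If $b\in c_{00}$, choose $w\in W$ maximizing $\prod_{b_j>0}w_j^{b_j}$; the maximum is positive. Differentiating the logarithm of this product along the segment from $w$ to any $w'\in W$ gives $\sum_jb_jw'_j/w_j\le\|b\|_1$, as required.

In general, take such weights for the truncations of $b$, and let $w$ be the pointwise limit of a subsequence. Then $w\ge b/\|b\|_1$, and every truncation of $b/w$ has norm at most $\|b\|_1$ in $T$. The basis of the reflexive space $T$ is boundedly complete, so $b/w\in T$ with the same bound.
\end{proof}

The next lemma contains all the interpolation we need. We set $\log w_j=0$ when $w_j=0$.

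\begin{lemma}\label{der}
\leavevmode
\begin{enumerate}
\item[$(i)$] If $w\in W$ and $\|y\|_w<\infty$, then $(y\log w,y)$ and $(y,0)$ belong to $Z$, and
\[
\|(y\log w,y)\|\le2\|y\|_w,\qquad\|(y,0)\|\le\|y\|_w .
\]
\item[$(ii)$] If $u=(x,y)$ and $u'=(x',y')$ belong to $Z$, then
\[
\|yy'\|_1\le\|u\|\|u'\|,\qquad\|xy'-yx'\|_1\le2\|u\|\|u'\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $F(z)=e^{(z-1/2)^2}yw^{z-1/2}$, with value $0$ off the support of $y$. We have $|yw^{z-1/2}|\le|y|w^{-1/2}$ on the strip, and $|yw^{z-1/2}|=|y|w^{1/2}$ on its right edge. Together with \eqref{cs}, this shows that the coordinate truncations of $F$ converge to $F$ in $\mathcal F$ and that $\|F\|\le e^{1/4}\|y\|_w$. Clearly $F(\frac12)=y$ and $F'(\frac12)=y\log w$. For $(y,0)$ use $(z-\frac12)F(z)$ instead, noting that $|(z-\frac12)e^{(z-1/2)^2}|\le1$ on both edges.

$(ii)$ Let $F,G\in\mathcal F$ represent $u,u'$. For $c\in c_{00}$ with $\|c\|_\infty\le1$, consider the bounded analytic function $\varphi(z)=\sum_jc_jF_j(z)G_j(1-z)$. On either edge one factor lies in $X$ and the other in $X^*$. So $|\varphi|\le\|F\|\|G\|$ there, and hence on the whole strip. By Cauchy's estimate, $|\varphi'(\frac12)|\le2\|F\|\|G\|$. Now
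\[
\varphi(\tfrac12)=\sum_jc_jy_jy'_j,\qquad \varphi'(\tfrac12)=\sum_jc_j(x_jy'_j-y_jx'_j).
\]
Take the supremum over $c$ and the infimum over $F$ and $G$.
\end{proof}

By Lemmas \ref{loz} and \ref{der}, the map $q(x,y)=y$ sends $Z$ onto $\ell_2$, with $\|q\|\le1$, and
\begin{equation}\label{kernel}
\|(x,0)\|\le\|x\|_2\le4\|(x,0)\|
\end{equation}
whenever $x\in\ell_2$ or $(x,0)\in Z$. For the second inequality, apply $(ii)$ to $(x,0)$ and $(y\log w,y)$, where $y\in\ell_2$ is arbitrary and $w$ comes from Lemma \ref{loz}. Thus $\ker q$ is a copy of $\ell_2$, and $Z$ is a twisted Hilbert space.

Let $V_n$ be the subspace of all $(x,y)\in Z$ with $x_j=y_j=0$ for $j<n$. Its codimension is $2(n-1)$. We can now prove the main result of \cite{S}.

\begin{theorem}\label{main}
The twisted Hilbert space $Z(T^2)$ is weak Hilbert.
\end{theorem}

\begin{proof}
There are three steps.

\medskip\noindent\textbf{Step I.} \textit{Let $m\geq1$, and let $H\subseteq\ell_2$ be a subspace of dimension at most $m$ whose vectors are supported in $[5m,\infty)$. Then there are a real sequence $\lambda$ and an operator $R:Z\to H$ with $\|R\|\le20$ such that}
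\[
\|(\lambda h,h)\|\le10\|h\|_2\quad\textit{and}\quad R(h,0)=h\qquad(h\in H).
\]

We may assume $H\ne\{0\}$. By the usual volume comparison, the unit sphere of $H$ has a $\frac12$-net $h^1,\dots,h^N$ with $N\le5^{2m}\le2^{5m}$. Choose weights $w^i$ with $\|h^i\|_{w^i}=1$, and let $w$ be the weight that Lemma \ref{max} produces from them, with $n=5m$. Since $w\ge w^i/6$ on the support of $h^i$, we have $\|h^i\|_w\le\sqrt6$ for every $i$. The net spans $H$, so $\|\cdot\|_w$ is a norm on $H$. Its maximum $M$ on the unit sphere satisfies $M\le\sqrt6+M/2$. Therefore
\[
\|h\|_w\le5\|h\|_2\qquad(h\in H).
\]
Put $\lambda=\log w$. By Lemma \ref{der}$(i)$, both $(\lambda h,h)$ and $(\lambda\bar h,\bar h)$ have norm at most $10\|h\|_2$. Pairing the latter with $u=(x,y)\in Z$ in Lemma \ref{der}$(ii)$ gives
\[
\|(x-\lambda y)\bar h\|_1\le20\|u\|\|h\|_2 .
\]
So the formula $\langle Ru,h\rangle=\sum_j(x_j-\lambda_jy_j)\bar h_j$, $h\in H$, where $\langle\cdot,\cdot\rangle$ is the inner product of $H$, defines the required operator.

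\medskip\noindent\textbf{Step II.} \textit{If $E\subseteq V_{5m}$ and $\dim E\le m$, then $d_E\le2500$, and $E$ is the range of a projection on $Z$ of norm at most $2500$.}

\smallskip
Let $\lambda$ be the sequence given by Step I for $H=q(E)$, and let $\pi$ be the orthogonal projection of $\ell_2$ onto $H$. The operator $Q:Z\to Z$ defined by $Q(x,y)=(\lambda\,\pi y,\pi y)$ has norm at most $10$. For $u=(x,y)\in E$ we have $u-Qu=(x-\lambda y,0)$. By \eqref{kernel},
\[
K=\{x-\lambda y:(x,y)\in E\}
\]
is a subspace of $\ell_2$. It has dimension at most $m$, and its vectors are supported in $[5m,\infty)$. Let $R:Z\to K$ be the operator given by Step I for $K$. Define $U:Z\to H\oplus_2K$ and $S:H\oplus_2K\to Z$ by
\[
Uu=\big(\pi qu,\ R(u-Qu)\big),\qquad S(h,k)=(\lambda h+k,\ h).
\]
Then $\|U\|\le1+20\cdot11$ and $\|S\|\le11$, so $\|S\|\|U\|\le2500$. For $u=(x,y)\in E$ we have $Uu=(y,x-\lambda y)$, and hence $SUu=u$. Since $H\oplus_2K$ is a Hilbert space, $d_E\le2500$. If $\Pi$ is the orthogonal projection of $H\oplus_2K$ onto $U(E)$, then $S\Pi U$ is a projection of $Z$ onto $E$ of norm at most $2500$.

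\medskip\noindent\textbf{Step III.} \textit{Definition \ref{wh} holds for $Z$ with $\delta=1/22$ and $C=2500$.}

\smallskip
Let $E\subseteq Z$ have finite dimension $n\geq1$. If $n<11$, any line in $E$ will do, by the Hahn--Banach theorem. Otherwise put $m=\lfloor n/11\rfloor\ge n/22$. Then $\dim(E\cap V_{5m})\ge n-10m\ge m$, and Step II applies to any $m$-dimensional subspace $E_0$ of this intersection.
\end{proof}

In \cite{S} the nontriviality of the example is deduced from a uniqueness theorem of Kalton \cite{Ka}. The weights give it directly.

\begin{proposition}
$Z(T^2)$ is not isomorphic to a Hilbert space.
\end{proposition}

\begin{proof}
Suppose it is. Lemma \ref{der}$(i)$ with $y=w=e_j$ gives $\|(0,e_j)\|\le2$. For every choice of signs $\varepsilon$, the map $(x,y)\mapsto(\varepsilon x,\varepsilon y)$ is an isometry of $Z$. Averaging over signs and using the parallelogram law, we find $c$ such that $\|(0,y)\|\le c\|y\|_2$ for all $y\in c_{00}$.

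Let $y\in c_{00}$ with $\|y\|_2=1$, and take $w$ from Lemma \ref{loz}. By \eqref{kernel},
\[
\|y\log w\|_2\le4\|(y\log w,y)-(0,y)\|\le8+4c .
\]
The inequalities of Jensen and Cauchy--Schwarz now give
\[
\big\||y|^2\big\|_T\ge\sum_j|y_j|^2w_j\ge\exp\Big(\sum_j|y_j|^2\log w_j\Big)\ge e^{-8-4c}.
\]
So the norm of $T$ is equivalent to that of $\ell_1$, which contradicts reflexivity.
\end{proof}

\begin{remark}
The same proof handles much larger dimensions. Put $g_0(n)=n$ and $g_{k+1}(n)=2^{g_k(n)}$, and let $n\geq2$ and $k\geq1$. Apply \eqref{dyadic} at $g_0(n),\dots,g_{k-2}(n)$ and Lemma \ref{max} at $g_{k-1}(n)$. This shows that Lemma \ref{max} holds for $N\le g_k(n)$, with $4k+2$ in place of $6$. The constants in Step I then become $O(k^{1/2})$. So the conclusion of Step II holds, with constant $O(k^{3/2})$, for every $E\subseteq V_n$ with $25^{\dim E}\le g_k(n)$. This recovers the estimates for subspaces of tails in Step I of the proof of \cite[Theorem 1]{S}.
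\end{remark}

\begin{thebibliography}{99}

\bibitem{CO} P. G. Casazza and E. Odell, \emph{Tsirelson's space and minimal subspaces}, Texas Functional Analysis Seminar 1982--1983, Longhorn Notes, Univ. Texas, Austin, 1983, 61--72.

\bibitem{CS} P. G. Casazza and T. J. Shura, \emph{Tsirelson's space}, Lecture Notes in Math. 1363, Springer, 1989.

\bibitem{CFG} J. M. F. Castillo, V. Ferenczi and M. Gonz\'alez, \emph{Singular twisted sums generated by complex interpolation}, Trans. Amer. Math. Soc. 369 (2017), 4671--4708.

\bibitem{ChS} H. V. Chu and Th. Schlumprecht, \emph{Higher order Tsirelson spaces and their modified versions are isomorphic}, arXiv:2401.16491.

\bibitem{Co} W. H. G. Corr\^ea, \emph{Type, cotype and twisted sums induced by complex interpolation}, arXiv:1701.07084.

\bibitem{ELP} P. Enflo, J. Lindenstrauss and G. Pisier, \emph{On the ``three space problem''}, Math. Scand. 36 (1975), 199--210.

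\bibitem{FJ} T. Figiel and W. B. Johnson, \emph{A uniformly convex Banach space which contains no $\ell_p$}, Compositio Math. 29 (1974), 179--190.

\bibitem{Jo} W. B. Johnson, \emph{Banach spaces all of whose subspaces have the approximation property}, Special Topics of Applied Mathematics (Bonn, 1979), North-Holland, 1980, 15--26.

\bibitem{Ka} N. J. Kalton, \emph{Differentials of complex interpolation processes for K\"othe function spaces}, Trans. Amer. Math. Soc. 333 (1992), 479--529.

\bibitem{KP} N. J. Kalton and N. T. Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. 255 (1979), 1--30.

\bibitem{Lo} G. Ya. Lozanovskii, \emph{On some Banach lattices}, Siberian Math. J. 10 (1969), 419--431.

\bibitem{Ma} A. Manoussakis, \emph{A note on certain equivalent norms on Tsirelson's space}, Glasgow Math. J. 46 (2004), 379--390.

\bibitem{NT} N. J. Nielsen and N. Tomczak-Jaegermann, \emph{Banach lattices with property (H) and weak Hilbert spaces}, Illinois J. Math. 36 (1992), 345--371.

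\bibitem{Pi} G. Pisier, \emph{The volume of convex bodies and Banach space geometry}, Cambridge Tracts in Math. 94, Cambridge Univ. Press, 1989.

\bibitem{RW} R. Rochberg and G. Weiss, \emph{Derivatives of analytic families of Banach spaces}, Ann. of Math. 118 (1983), 315--347.

\bibitem{S} J. Su\'arez de la Fuente, \emph{A weak Hilbert space that is a twisted Hilbert space}, J. Inst. Math. Jussieu 19 (2020), 855--867.

\bibitem{S2} J. Su\'arez de la Fuente, \emph{Exactly three linear structures in a uniform homeomorphism class}, arXiv:2612.20991.

\end{thebibliography}

\end{document}
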